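\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Logarithmic Norms and Spreading Models]{Logarithmic Norms and Semilattices of Spreading Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SP_{w}(X)$ consist of the spreading models of normalized weakly null
sequences in a Banach space $X$, taken up to equivalence and ordered by
domination. Leung and Tang proved that a countable semilattice can be realized
as $SP_{w}(X)$, with $X$ separable, whenever it has no infinite strictly
increasing sequence. We give a short, self-contained proof in which the norm
of $X$ is defined by an explicit formula.
\end{abstract}
\maketitle

A normalized basic sequence $(x_{n})$ in a real Banach space generates the
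\emph{spreading model} $(\tilde{x}_{i})$ if, for all $m$ and all scalars
$a_{1},\dots,a_{m}$,
\[
\Bigl\Vert\sum_{i=1}^{m}a_{i}\tilde{x}_{i}\Bigr\Vert
=\lim_{\substack{n_{1}\rightarrow\infty\\ n_{1}<\dots<n_{m}}}
\Bigl\Vert\sum_{i=1}^{m}a_{i}x_{n_{i}}\Bigr\Vert.
\]
The notion goes back to \cite{BS}. We say that $(\tilde{x}_{i})$
\emph{dominates} $(\tilde{y}_{i})$ if
$\Vert\sum a_{i}\tilde{y}_{i}\Vert\leq C\Vert\sum a_{i}\tilde{x}_{i}\Vert$ with
a constant $C$ independent of $(a_{i})\in c_{00}$. Mutual domination is called
\emph{equivalence}. The equivalence classes $[(\tilde{x}_{i})]$ that arise from
normalized weakly null sequences in $X$ form a set $SP_{w}(X)$, partially
ordered by domination. By \cite{AOST}, this set is a \emph{semilattice}: any two
elements $e,f$ have a least upper bound $e\vee f$. By \cite{S}, it has no
infinite strictly increasing sequence when it is countable. The paper \cite{DOS}
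realized every countable lattice with a minimum and without such a sequence,
using Orlicz spaces, and realized the semilattice of nonempty subsets of a
finite set, using Lorentz spaces. Problem 1.15 there asks for the general case,
which was settled by Leung and Tang \cite{LT}. Our purpose is to give a simpler
proof of their result, Theorem \ref{main} below.

The argument in \cite{LT} is the only earlier proof known to us. It represents
the semilattice by sets through a transfinite induction. A second induction,
resting on the extension lemmas of \cite[\S 2]{DOS}, produces incomparable
Lorentz weights whose partial sums satisfy $S(mn)\leq CS(m)S(n)$. The spreading
models are then identified by means of the analysis of block bases in
\cite{ACL} and a decomposition for $\ell^{p}$-sums from \cite{DOS}.

We keep the outline of \cite{LT}, namely an $\ell^{1}$-sum of Lorentz norms
indexed by sets, together with its final step of passing to a finite join. The
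simplification comes from working with the inequality
\[
S(mn)\leq S(m)+S(n).
\]
It holds for truncated logarithms and is preserved by all positive linear
combinations, so the norms can simply be written down. It also gives the
required upper estimate for disjoint vectors by a counting argument. Both
inductions disappear, and no result of \cite{ACL}, \cite{DOS} or \cite{LT} is
used. We quote only the Hahn--Banach Theorem and Schur's Theorem that weakly
null sequences in $\ell^{1}$ converge to $0$ in norm.

\section{Representing Semilattices by Sets of Integers}

We start from the classical representation of an ordered set by principal
ideals (see \cite[Theorem 2.12]{B}), reversing the order, taking complements and
repeating each point infinitely often. Throughout, $\mathbb{N}=\{1,2,\dots\}$.

\begin{proposition}
\label{sets}For every nonempty countable semilattice $L$, there is a map
$T:L\rightarrow2^{\mathbb{N}}$ such that, for all $e,f\in L$,
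\begin{enumerate}
\item[(a)] $1\in T(e)$;
\item[(b)] $T(e\vee f)=T(e)\cup T(f)$, and hence $T(e)\subseteq T(f)$ if $e\leq f$;
\item[(c)] $T(e)\smallsetminus T(f)$ is infinite if $e\nleq f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(v_{k})_{k\geq2}$ list each element of $L$ infinitely many times, and put
\[
T(e)=\{1\}\cup\{k\geq2:e\nleq v_{k}\}.
\]
Part (b) holds because $e\vee f\leq v_{k}$ exactly when $e\leq v_{k}$ and
$f\leq v_{k}$. If $e\nleq f$, every $k$ with $v_{k}=f$ lies in
$T(e)\smallsetminus T(f)$.
\end{proof}

\section{Logarithmic Lorentz Norms}

For $k\in\mathbb{N}$ and integers $n\geq0$, set
\[
S_{k}(n)=\min\Bigl\{k!,\ \frac{\log_{2}(1+n)}{k!}\Bigr\},
\qquad N_{k}=2^{(k!)^{2}}-1.
\]
The function $S_{k}$ is nondecreasing and concave, vanishes at $0$, and equals
$k!$ for $n\geq N_{k}$. Moreover,
\begin{equation}
S_{k}(mn)\leq S_{k}(m)+S_{k}(n).\label{additive}
\end{equation}
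This is clear if a term on the right equals $k!$, and otherwise it follows from
$1+mn\leq(1+m)(1+n)$.

For $y\in c_{00}$, let $y^{\ast}$ be the nonincreasing rearrangement of $|y|$,
and let $d_{y}(t)$ be the number of indices $j$ with $|y(j)|>t$. Define
\begin{equation}
p_{k}(y)=\sum_{j=1}^{N_{k}}\bigl(S_{k}(j)-S_{k}(j-1)\bigr)\,y^{\ast}(j)
=\int_{0}^{\infty}S_{k}(d_{y}(t))\,dt.\label{norm}
\end{equation}
The two expressions agree because $y^{\ast}(j)>t$ exactly when $j\leq d_{y}(t)$.
The weights in the sum are nonnegative and nonincreasing, so $p_{k}(y)$ is the
largest of the corresponding weighted sums over all permutations of $|y|$. Thus
$p_{k}$ is a norm, and it increases with $y^{\ast}$. Note that
$p_{1}(y)=\Vert y\Vert_{\infty}$ and $p_{k}(y)\leq k!\,\Vert y\Vert_{\infty}$.

For a nonempty set $M\subseteq\mathbb{N}$, put
\[
\Vert y\Vert_{M}=\sum_{k\in M}p_{k}(y).
\]
The series converges: if $y$ has $n$ nonzero coordinates, then
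\begin{equation}
\Vert y\Vert_{M}\leq\Vert y\Vert_{\infty}\sum_{k=1}^{\infty}S_{k}(n)
\leq2\Vert y\Vert_{\infty}\log_{2}(1+n).\label{growth}
\end{equation}

\begin{lemma}
\label{separate}Let $M,M^{\prime}\subseteq\mathbb{N}$ be nonempty. If
$M\smallsetminus M^{\prime}$ is infinite, there is no constant $C$ such that
$\Vert y\Vert_{M}\leq C\Vert y\Vert_{M^{\prime}}$ for all $y\in c_{00}$.
\end{lemma}

\begin{proof}
Take $k\in M\smallsetminus M^{\prime}$ and let $y$ be the indicator of
$\{1,\dots,N_{k}\}$. Then $p_{j}(y)=\min\{j!,(k!)^{2}/j!\}$ for all
$j\in\mathbb{N}$. Hence $\Vert y\Vert_{M}\geq k!$, whereas
\[
\Vert y\Vert_{M^{\prime}}\leq\sum_{j=1}^{k-1}j!+\sum_{j=k+1}^{\infty}\frac{(k!)^{2}}{j!}
\leq2(k-1)!+\frac{2(k!)^{2}}{(k+1)!}\leq\frac{4}{k}\,k!.
\]
Since $k$ may be taken arbitrarily large, the lemma follows.
\end{proof}

The next estimate is where (\ref{additive}) is used.

\begin{lemma}
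\label{disjoint}Let $y_{1},\dots,y_{m}\in c_{00}$ be disjointly supported, and
let $h=\max_{i}y_{i}^{\ast}$, the maximum being taken coordinatewise. For every
$k$ and every $a=(a_{1},\dots,a_{m},0,\dots)$,
\[
\Bigl(\min_{i}\Vert y_{i}\Vert_{\infty}\Bigr)p_{k}(a)
\leq p_{k}\Bigl(\sum_{i=1}^{m}a_{i}y_{i}\Bigr)
\leq\Vert h\Vert_{\infty}\,p_{k}(a)+\Vert a\Vert_{\infty}\,p_{k}(h).
\]
\end{lemma}

\begin{proof}
For the left inequality, keep one coordinate of largest modulus in each $y_{i}$
and replace the others by $0$. For the right inequality, we may assume by
homogeneity that $\Vert a\Vert_{\infty}=\Vert h\Vert_{\infty}=1$. Let
$z=\sum a_{i}y_{i}$ and $t>0$. If $|a_{i}y_{i}(j)|>t$, then $|a_{i}|>t$ and
$|y_{i}(j)|>t$. This leaves at most $d_{a}(t)$ choices of $i$ and, for each of
them, at most $d_{h}(t)$ choices of $j$. Thus $d_{z}(t)\leq d_{a}(t)d_{h}(t)$, and
(\ref{additive}) gives
\[
S_{k}(d_{z}(t))\leq S_{k}(d_{a}(t))+S_{k}(d_{h}(t)).
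\]
Now integrate over $t$.
\end{proof}

\section{Realizing Semilattices by Spreading Models}

Fix a nonempty countable semilattice $L$, and let $T$ be as in Proposition
\ref{sets}. For $x\in c_{00}(L\times\mathbb{N})$, write $x^{e}=x(e,\cdot)$. Let
$X_{L}$ be the completion of $c_{00}(L\times\mathbb{N})$ under the norm
\begin{equation}
\Vert x\Vert=\sum_{e\in L}\Vert x^{e}\Vert_{T(e)}
=\sum_{e\in L}\ \sum_{k\in T(e)}p_{k}(x^{e}).\label{space}
\end{equation}
The unit vectors $u_{i}^{e}$, $(e,i)\in L\times\mathbb{N}$, form a
$1$-unconditional basis of $X_{L}$. In particular, $X_{L}$ is separable.

We need the following standard consequence of Schur's Theorem. In
\cite[\S 3]{LT}, the Schur property serves in the same way to control the sum
over $L$. We shall apply it to the double sum in (\ref{space}), which deals with
the individual Lorentz spaces at the same time.

\begin{lemma}
\label{schur}Let the norm of a normed space $Y$ be the sum of a sequence of
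seminorms $q_{j}$. If $(z_{n})$ is weakly null in $Y$, then the series
$\sum_{j}q_{j}(z_{n})$ converges uniformly in $n$.
\end{lemma}

\begin{proof}
Suppose not. As the series converges for each fixed $n$, we can find
$\delta>0$, indices $n_{1}<n_{2}<\cdots$ and pairwise disjoint finite sets
$F_{r}$ with $\sum_{j\in F_{r}}q_{j}(z_{n_{r}})>\delta$ for all $r$. For
$j\in F_{r}$, the Hahn--Banach Theorem gives a linear functional $g_{j}$ with
$|g_{j}|\leq q_{j}$ and $g_{j}(z_{n_{r}})=q_{j}(z_{n_{r}})$. Put $g_{j}=0$ for
all other $j$. Then $Gy=(g_{j}(y))_{j}$ defines a bounded operator
$G:Y\rightarrow\ell^{1}$. The sequence $(Gz_{n_{r}})$ is weakly null, yet
$\Vert Gz_{n_{r}}\Vert_{1}>\delta$ for all $r$. This contradicts Schur's Theorem.
\end{proof}

\begin{proposition}
\label{models}Suppose that a normalized weakly null sequence in $X_{L}$
generates the spreading model $(\tilde{x}_{i})$. There are numbers $c_{e}\geq0$
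with $0<\sum_{e\in L}c_{e}\leq1$ such that, for all $a=(a_{i})\in c_{00}$,
\begin{equation}
\sum_{e\in L}c_{e}\Vert a\Vert_{T(e)}
\leq\Bigl\Vert\sum_{i}a_{i}\tilde{x}_{i}\Bigr\Vert
\leq\sum_{e\in L}c_{e}\Vert a\Vert_{T(e)}+\Vert a\Vert_{\infty}.\label{formula}
\end{equation}
\end{proposition}

\begin{proof}
The generating sequence tends to $0$ coordinatewise. By the usual gliding hump
argument, it has a subsequence that differs by a norm null sequence from a
disjointly supported sequence $(x_{n})$ in $c_{00}(L\times\mathbb{N})$. Then
$(x_{n})$ is weakly null and $\Vert x_{n}\Vert\rightarrow1$. Since
$\Vert x_{n}^{e}\Vert_{\infty}\leq\Vert x_{n}\Vert$, we may pass to a diagonal
subsequence and assume that $(x_{n}^{e})^{\ast}$ converges coordinatewise for
every $e$. The sum in (\ref{norm}) has finitely many terms, so the limits
\[
b_{e,k}=\lim_{n}p_{k}(x_{n}^{e}),\qquad
c_{e}=b_{e,1}=\lim_{n}\Vert x_{n}^{e}\Vert_{\infty}
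\]
exist. Lemma \ref{schur}, applied to the seminorms $x\mapsto p_{k}(x^{e})$ in
(\ref{space}), yields
\begin{equation}
\sum_{e\in L}\ \sum_{k\in T(e)}b_{e,k}=\lim_{n}\Vert x_{n}\Vert=1.\label{mass}
\end{equation}
As $1\in T(e)$ for every $e$, we obtain $\sum c_{e}\leq1$. As
$b_{e,k}\leq k!\,c_{e}$, some $c_{e}$ is positive.

Fix $a=(a_{1},\dots,a_{m},0,\dots)$ and put $z_{n}=\sum_{i=1}^{m}a_{i}x_{n+i}$.
Then $(z_{n})$ is weakly null and
$\Vert z_{n}\Vert\rightarrow\Vert\sum a_{i}\tilde{x}_{i}\Vert$. For each $e$, the
nonincreasing sequences $h_{n}^{e}=\max_{1\leq i\leq m}(x_{n+i}^{e})^{\ast}$ have
the same coordinatewise limit as $(x_{n}^{e})^{\ast}$. Hence
$p_{k}(h_{n}^{e})\rightarrow b_{e,k}$ and
$\Vert h_{n}^{e}\Vert_{\infty}\rightarrow c_{e}$. By Lemma \ref{disjoint},
\[
c_{e}\,p_{k}(a)\leq\liminf_{n}p_{k}(z_{n}^{e})\leq\limsup_{n}p_{k}(z_{n}^{e})
\leq c_{e}\,p_{k}(a)+b_{e,k}\Vert a\Vert_{\infty}.
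\]
By Lemma \ref{schur}, the series (\ref{space}) for $\Vert z_{n}\Vert$ converges
uniformly in $n$. So $\lim_{n}\Vert z_{n}\Vert$ lies between the sum of these
lower limits and the sum of these upper limits, taken over $e\in L$ and
$k\in T(e)$. Together with (\ref{mass}), this proves (\ref{formula}).
\end{proof}

\begin{theorem}[Leung and Tang \cite{LT}]
\label{main}If $L$ is a countable semilattice in which every strictly increasing
sequence is finite, then $L$ is order isomorphic to $SP_{w}(X)$ for a separable
Banach space $X$.
\end{theorem}

\begin{proof}
If $L$ is empty, take $X=\ell^{1}$. Otherwise take $X=X_{L}$. For each $e\in L$,
we have $\Vert\sum_{i}a_{i}u_{i}^{e}\Vert=\Vert a\Vert_{T(e)}$. The sequence
$(u_{i}^{e})_{i}$ is weakly null. Indeed, if a functional $g$ of norm one
satisfies $|g(u_{i}^{e})|\geq\delta>0$ for $n$ values of $i$, then applying $g$
to a signed sum of these vectors and using (\ref{growth}) gives
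$n\delta\leq2\log_{2}(1+n)$, which bounds $n$. After normalization,
$(u_{i}^{e})_{i}$ is its own spreading model, since it is $1$-symmetric. Call its
class $\Theta e\in SP_{w}(X_{L})$. Proposition \ref{sets} and Lemma
\ref{separate} show that $\Theta e\leq\Theta f$ if and only if $e\leq f$. It
remains to prove that $\Theta$ is surjective.

Given $[(\tilde{x}_{i})]\in SP_{w}(X_{L})$, take $(c_{e})$ from Proposition
\ref{models}. The set $I=\{e:c_{e}>0\}$ is nonempty. By the hypothesis on $L$,
among the joins of nonempty finite subsets of $I$ there is a maximal one, say
$f=\bigvee J$. Maximality gives $e\vee f=f$ for every $e\in I$. Therefore
$T(e)\subseteq T(f)$ for all $e\in I$, while $T(f)=\bigcup_{e\in J}T(e)$. Since
also $\Vert a\Vert_{\infty}\leq\Vert a\Vert_{T(f)}$, it follows from
(\ref{formula}) that
\[
\Bigl(\min_{e\in J}c_{e}\Bigr)\Vert a\Vert_{T(f)}
\leq\Bigl\Vert\sum_{i}a_{i}\tilde{x}_{i}\Bigr\Vert
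\leq2\Vert a\Vert_{T(f)},\qquad a\in c_{00}.
\]
Thus $[(\tilde{x}_{i})]=\Theta f$.
\end{proof}

\noindent\textbf{Remark.} Problem 1.15 in \cite{DOS} also asks whether the space
can be chosen reflexive. Like the construction in \cite{LT}, ours depends on the
Schur property of $\ell^{1}$ and does not answer that question.

\end{document}
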